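\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\dn}{\dim_{\rm nuc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\title{The Nuclear Dimension of Cuntz-like Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Renault proved that the C$^*$-algebra $C^*(X,T)$ of a partial local homeomorphism $T$ of a locally compact space $X$ is nuclear. We show that its nuclear dimension is at most $\min(2d+1,d+3)$, where $d=\dim X$, and at most $d+1$ when $T$ has no periodic point. No general bound can be smaller than $d+1$, so the estimate is optimal for $d=0$ and within two of the optimum for every $d$. In particular, graph algebras have nuclear dimension at most one, as had been conjectured. So do the Cuntz-Krieger algebras of infinite matrices.
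\end{abstract}

\section{Introduction.}

The nuclear dimension of Winter and Zacharias \cite{wz} is a quantitative form of nuclearity. Two of its values will serve as landmarks. If $X$ is a second countable locally compact space of covering dimension $d$, then $C_0(X)$ has nuclear dimension $d$, and its crossed product by the trivial action of ${\bf Z}$ has nuclear dimension $d+1$.

In \cite{ren}, Renault attached a C$^*$-algebra $C^*(X,T)$ to every local homeomorphism $T$ between open subsets of $X$. He proved that it is nuclear and that the algebras of Exel and Laca \cite{el} are of this form. We shall strengthen his nuclearity theorem to
$$\dn C^*(X,T)\le\min(2d+1,\ d+3),$$
with no assumption on $T$, and to $\dn C^*(X,T)\le d+1$ when $T$ has no periodic point.

For $d=0$ this proves the conjecture that graph algebras have nuclear dimension at most one (\cite{stw}, Problem LXXXIII). The closest earlier result is due to Evington, Faurot and Schafhauser \cite{efs}. They obtain the bound $2$ for all graphs, and the bound $1$ when no path leads from an isolated cycle to another cycle. What they leave open, already for graphs with two vertices, is the effect of ideals $C({\bf T})\otimes{\cal K}$. Wei \cite{wei} obtained the value $1$ for aperiodic surjective local homeomorphisms of compact totally disconnected spaces. For an arbitrary homeomorphism, Hirshberg and Wu \cite{hw} proved the bound $2d^2+6d+4$; see \cite{hw2} for other groups and \cite{gef} for partial automorphisms. For free actions of ${\bf Z}$, the method of \cite{gwy} gives $2d+1$.

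We expect that $d+1$ is always an upper bound. We have not proved this when $d\ge1$ and $T$ has periodic points.

Several ideas are borrowed. Short and long orbits are separated as in \cite{hw}, and Lemma~\ref{cut} plays the part of the Brake-Winter argument for the Toeplitz algebra \cite{bw}. The main new step is Lemma~\ref{side}. It combines Berg's gradual interchange \cite{berg} with the familiar shift along a discretized homotopy, both performed on distant copies of a finite pattern. Such copies are also used, for uniform Roe algebras, in \cite{glzz}. The general position argument goes back to Ostrand \cite{ost} and Lindenstrauss \cite{lin}.

Section 2 sets up the approximations and deals with long orbits. Section 3 describes the algebra near a periodic orbit. The estimates are proved in Section 4 for $d=0$ and in Section 5 in general. The last section contains the examples.

\section{Singly generated systems and elementary elements.}

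A {\it singly generated dynamical system} (SGDS) $(X,T)$ consists of a second countable locally compact Hausdorff space $X$ and a local homeomorphism $T$ between two open subsets of $X$. Its groupoid is
$$G=G(X,T)=\{(x,k-l,y):T^kx=T^ly\},$$
and $A=C^*(X,T)=C^*(G)$. Since $G$ is amenable (\cite{ren}, Proposition 2.4), norms can be computed in the regular representations. The norm of a function supported in a bisection is its supremum norm. We call the arrows $(x,1,Tx)$ {\it edges} and write $[x]$ for the $G$-orbit of $x$.

We abbreviate completely positive contractive to c.p.c. An {\it order zero map} is a c.p.c.\ map which preserves orthogonality. One has $\dn A\le k$ if the identity of $A$ is a pointwise limit of sums $\sum_{i=0}^k\varphi_i\psi_i$, where $\psi_i:A\to F_i$ is c.p.c., $F_i$ is finite dimensional and $\varphi_i:F_i\to A$ has order zero. We shall use the following facts (\cite{wz}, \cite{lor}).
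\begin{enumerate}
\item The inequality $\dn\le k$ passes to inductive limits. A separable algebra has nuclear dimension zero if and only if it is AF.
\item Order zero maps from a finite dimensional algebra to a quotient lift to order zero maps.
\item Given $q$ and $\varepsilon>0$, there is $\eta>0$ such that any $q$ positive contractions of a C$^*$-algebra whose pairwise products have norm at most $\eta$ are within $\varepsilon$ of pairwise orthogonal positive contractions.
\end{enumerate}

Fix an integer $\rho$ and a finite set of {\it generators}. These are elements of $C_c(G)$ of modulus at most $1$, each supported in $X$ or in an open bisection made of edges, together with their adjoints. A {\it word} is a nonempty product of at most $\rho$ generators. For a suitable choice of these data, any given finite subset of $A$ is close to the span of the words. It is therefore enough to approximate words. Fix also a compact set $K\subset\dom T$ such that the generators involve only edges $(x,1,Tx)$ with $x\in K$.

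{\it All our constructions depend on an integer $n>\rho$. We write $a\approx b$ if $\|a-b\|\le\varepsilon(n)$, where $\varepsilon(n)\to0$ and the function $\varepsilon$ depends only on $\rho$.}

\begin{defn}
A {\it path} of length $L$ is a sequence $x,Tx,\dots,T^Lx$ with $T^ix\in K$ for $i<L$. A set is {\it transient} if the paths it contains have bounded length. We let $P_N$ be the compact set of points lying on a closed path of length between $1$ and $N$. A continuous function $h:X\to[0,1]$ is {\it slow} if $h(x)\approx h(Tx)$ for $x\in K$.
\end{defn}

A slow function satisfies $ha\approx ah$ for all words $a$.

\begin{defn}
Let $B$ be a subalgebra of a C$^*$-algebra containing $A$. A positive contractive multiplier $h$ of $A$ is {\it elementary in $B$} if there are a finite dimensional algebra $F$, a c.p.c.\ map $\psi:A\to F$ and an order zero map $\varphi:F\to B$ such that $ha\approx\varphi\psi(a)$ for all words $a$.
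\end{defn}

Taking adjoints shows that an elementary $h$ satisfies $ha\approx ah$. If $h$ and $h'$ are elementary in orthogonal subalgebras, their approximations can be added, so that $(h+h')a\approx\varphi\psi(a)$ with a single order zero map $\varphi$.

\begin{lem}\label{trans}
Assume that $X$ is totally disconnected. Let $C$ be a compact transient set, and let $G_C$ be the groupoid generated by $C$ and the edges $(x,1,Tx)$ with $x\in K$ and $x,Tx\in C$. Let $h\in C_c(G)$ be a positive contraction supported in $G_C$ such that $ha\approx ah$ for all generators $a$. Then $h$ is elementary in $\overline{hAh}$. The same conclusion holds for a slow function $h$ such that $\{h>0\}$ is transient.
\end{lem}

\begin{proof}
By compactness, we can enlarge $C$ and $K$ to compact open sets and keep $C$ transient. Then $G_C$ is compact, open and principal, so $B=C^*(G_C)$ is AF. In a word $a$, compress each generator by $1_C$. This gives $a'\in B$. Since $h=h1_C$ almost commutes with the generators,
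$$ha\approx h^{1/2}ah^{1/2}\approx h^{1/2}a'h^{1/2}.$$
The last elements are within $1/n$ of a finite dimensional subalgebra $F$ of the AF algebra $\overline{hBh}$. Extend the identity of $F$ to a c.p.c.\ map $\Psi:A\to F$. Take $\psi(a)=\Psi(h^{1/2}ah^{1/2})$ and let $\varphi$ be the inclusion.

For the last assertion, replace $h$ by $(\theta h-1/n)_+$, where $\theta\in C_c(X,[0,1])$ equals $1$ on $K\cup TK$ and acts as a unit on the generators.
\end{proof}

The next lemma is a standard marker argument (cf.\ \cite{cjmst}, \cite{wei}).

\begin{lem}\label{marker}
Assume that $X$ is totally disconnected, and let $Q$ be a compact set disjoint from $P_N$. There are a compact open set $S$ and an integer $L$ such that every path of length at most $N$ visits $S$ at most once, and every path of length $L$ starting in $Q$ meets $S$.
\end{lem}

\begin{proof}
Enlarging $K$ slightly, we may assume that it is open. We restrict $T$ to $K$ and put $B^+=\bigcup_{k=1}^NT^{-k}B$. Cover $Q$ by compact open sets $O_1,\dots,O_t$ with $O_i\cap O_i^+=\emptyset$. Starting from $S_0=\emptyset$, define
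$$B_i=O_i\setminus(S_{i-1}\cup S_{i-1}^+),\qquad S_i=B_i\cup(S_{i-1}\setminus B_i^+).$$
By induction, $S_i\cap S_i^+=\emptyset$ and each point of $O_1\cup\dots\cup O_i$ reaches $S_i$ in at most $iN$ steps. Take $S=S_t$ and $L=tN$.
\end{proof}

\begin{lem}\label{bump}
Let $d\ge0$ be an integer, $N=2n(d+1)$, $Q\subset X$ and $u\in C_c(X,[0,1])$. Assume that every path of length $N$ visits $\{u>0\}$ at most $d+1$ times, and that every path of length $L$ starting in $Q$ meets $\{u=1\}$. Then there is a slow function $y$ such that $\{y>0\}$ contains no path of length $N+2n$ and $Q\cap\{y<1\}$ is transient.
\end{lem}

\begin{proof}
Let $\theta\in C_c(\dom T,[0,1])$ equal $1$ on $K$. Put $u_0=u$ and $u_{k+1}=\min(\theta,u_k\circ T)$, extended by $0$. Define
$$y=\max_{0<k<2n}\,(1-|k-n|/n)\,u_k.$$
Since $u_{k+1}=u_k\circ T$ on $K$, we have $|y-y\circ T|\le1/n$ on $K$. If $y(x)>0$, then $u(T^kx)>0$ for some $0<k<2n$. A path of length $N+2n$ in $\{y>0\}$ would thus visit $\{u>0\}$ at least $d+2$ times within $N$ steps. Finally, if $x$ starts a path of length $n+L$ in $Q$, then $u(T^{n+k}x)=1$ for some $k\le L$, and so $y(T^kx)=1$.
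\end{proof}

Note that $y$ is locally constant if $u$ and $\theta$ are.

\section{Tubes around periodic orbits.}

\subsection{Partial homeomorphisms.}

Let $O$ be compact and totally disconnected, and let $V$ be a homeomorphism between two clopen subsets of $O$. Put ${\cal T}=C^*(O,V)$ and let $v\in{\cal T}$ be the characteristic function of the set of edges. Define
$$\tau(x)=\sup\{k:V^kx\hbox{ and }V^{-k}x\hbox{ are defined}\},\qquad E_L=1_{\{\tau\ge L\}}\in C(O).$$
In each regular representation, $v$ is the compression of the bilateral shift to an interval of ${\bf Z}$, and $\tau$ is the distance to the ends of this interval. We write $v^{-j}$ for $v^{*j}$, which defines $F(v)$ for every trigonometric polynomial $F$. The map $F\mapsto F(v)$ is positive and contractive, and $E_LF(v)F'(v)=E_L(FF')(v)$ if $\deg F\le L$.

\begin{lem}\label{cut}
Let $q\ge n$ and $L\ge0$, and let $f$ be one of the two functions
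$$f_\pm(z)=\tfrac12\pm\tfrac14(z^q+z^{-q}).$$
There exist $L'>L$, $\delta>0$ and $z_1,\dots,z_q\in{\bf T}$, independent of $(O,V)$, and a projection $p\in C_c(G(O,V))$ with the following properties.
\begin{enumerate}
\item $E_{L'}\le p\le E_L$, and $p$ is supported on arrows $(x,j,V^jx)$ with $|j|\le L'$.
\item If $w\in C(O,[0,1])$ and $|w\circ V-w|\le\delta$, there are pairwise orthogonal positive contractions $k_1,\dots,k_q\in p{\cal T}p$ such that
$$pf(v)wv^j\approx\sum_iz_i^jk_i\qquad(|j|\le\rho).$$
\end{enumerate}
\end{lem}

\begin{proof}
The zeros of $f$ cut ${\bf T}$ into $q$ equal arcs, with midpoints $z_i$. Thus $f=\sum f_i$ with $f_i\ge0$ continuous and pairwise orthogonal. Let $\eta>0$ be small in terms of $n$ and $q$. Choose trigonometric polynomials $0\le F_i\le1$ with $\|F_i-f_i\|\le\eta$. We may assume that $L$ exceeds $q$ and their degrees.

Let $t_i$ be the Toeplitz operator with symbol $F_i$ on $l^2({\bf N})$. Lift the $f_i$ to pairwise orthogonal positive elements $y_i$ of the Toeplitz algebra. Increasing $L$, we have $\|(t_i-y_i)1_{[L,\infty)}\|\le2\eta$. Cut the joint spectrum of the $y_i$ into finitely many Borel sets of diameter at most $\eta$. Let $e$ be the projection onto the span of the images of $l^2[0,L)$ under the corresponding spectral projections. Then $e$ has finite rank, $e\ge1_{[0,L)}$ and $\|[e,y_i]\|\le2\eta$. After a small perturbation, we also have $e\le1_{[0,L_0)}$ for some $L_0\ge L$. Hence $\|[1-e,t_i]\|=O(\eta)$. The complex conjugate of $e$ does the same for the opposite orientation of the half-line.

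Let $p$ be $0$ on the orbits which are segments with at most $4L_0$ points. On the other orbits, let it be $1-e$ or its conjugate on the $L_0$ points next to each end, and $1$ elsewhere. This is a locally constant rule. It gives (i) with $L'=2L_0$, and $\|[p,F_i(v)]\|=O(\eta)$.

If $\delta$ is small, $w^{1/2}$ commutes with $p$ and the $F_i(v)$ up to $\eta$. The positive contractions $pw^{1/2}F_i(v)w^{1/2}p$ then have pairwise products of norm $O(\eta)$. So they are within $1/(nq)$ of pairwise orthogonal positive contractions $k_i\in p{\cal T}p$. Now (ii) follows from $\|fz^j-\sum z_i^jF_i\|\le\pi\rho/q+q\eta$.
\end{proof}

\subsection{Tubes.}

Let $x_0$ be a periodic point of an SGDS $(X,T)$, with least period $m$. For $\xi\in[x_0]$, let $j_\xi$ be the least $j\ge0$ such that $T^j\xi=x_0$. The {\it depth} $|\xi|$ is the least $j\ge0$ such that $T^j\xi$ is periodic. For an arrow $\gamma=(\xi,k,\xi')$ of this orbit, $\nu(\gamma)=(k-j_\xi+j_{\xi'})/m$ is an integer. For $z\in{\bf T}$, the formula
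$$\pi_z(a)\delta_{\xi'}=\sum_{s(\gamma)=\xi'}a(\gamma)z^{\nu(\gamma)}\delta_{r(\gamma)}$$
defines a representation of $A$ on $l^2([x_0])$. The only edge with $\nu\ne0$ is $(x_0,1,Tx_0)$, where $\nu=1$. Hence, for a word $a$,
$$\pi_z(a)=\sum_{|j|\le\rho}a_jz^j,$$
and for $j\ne0$ the matrix $a_j$ lives on the points of depth at most $\rho$.

Let $\Gamma\subset[x_0]$ be finite and nonempty with $T\Gamma\subset\Gamma$. Let $\sigma_\xi$ be the local inverse of $T^{j_\xi}$ sending $x_0$ to $\xi$. If $O$ is contained in a small enough neighborhood of $x_0$, then $T^m$ is injective on $O$ and the {\it sheets} $\sigma_\xi(O)$, $\xi\in\Gamma$, are disjoint. Let $V$ be the restriction of $T^m$ to $O\cap T^{-m}O$. Then $T\sigma_\xi=\sigma_{T\xi}$ for $\xi\ne x_0$, and $T=\sigma_{Tx_0}V$ on $\dom V$.

\begin{defn}
The {\it tube} $\Gamma\times O$ is the union of the sheets, where $(\xi,x)$ stands for $\sigma_\xi(x)$. Its {\it fibres} are the sets $\Gamma\times\{x\}$.
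\end{defn}

When $X$ is totally disconnected and $O$ is compact open, we regard $M_\Gamma\otimes{\cal T}$ as a subalgebra of $A$. Here $e_{\xi\xi'}\otimes v^j$ is the characteristic function of the set of arrows $(\sigma_\xi x,\,j_\xi+jm-j_{\xi'},\,\sigma_{\xi'}V^jx)$. Disjoint tubes give orthogonal subalgebras, so errors do not accumulate when we sum over them.

\section{Totally disconnected spaces.}

\begin{thm}\label{zero}
Let $(X,T)$ be an SGDS with $X$ totally disconnected. Then $\dn C^*(X,T)\le1$.
\end{thm}

The groupoid $G(X,T)$ is an increasing union of open subgroupoids $G(X',T_{|U})$, where $X'$ and $U\subset X'\cap T^{-1}X'$ are compact open. We therefore assume in this section that $X$ and $K=\dom T$ are compact. Take a finite clopen partition $\{X_i\}$ of $X$ which refines $\{K,X\setminus K\}$ and such that $T$ is injective on each $X_i\subset K$. As generators we use the characteristic functions of the sets $X_i$ and $\{(x,1,Tx):x\in X_i\cap K\}$, and their adjoints. This suffices, because the partition can be arbitrarily fine. Label the points of $X_i$ by $i$. Then each $a_j$ is a partial permutation matrix, and its row at a point $\xi$ of depth greater than $\rho$ is determined by the labelled ball of radius $\rho$ around $\xi$.

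The difficulty in the proof is the following. Near a periodic orbit, the two parts of a partition of unity have weights $s$ and $1-s$ which depend on the character $z$. This dependence must disappear along the trees attached to the orbit. If one weight is cut off as $(1-s)c$, the other becomes $sc+b$, where $b$ and $c$ overlap. The next lemma makes them disjoint, continuously in $s$.

\begin{lem}\label{side}
Let $x_0$ be periodic. There exist an integer $R$, slow functions $b,b',c:[x_0]\to[0,1]$ vanishing for $|\xi|>R-2n$, and a continuous path of unitaries $W(s)$, $0\le s\le1$, on $l^2([x_0])$, equal to the identity outside $\{n<|\xi|\le R-n\}$, such that
\begin{enumerate}
\item $c$ is a nonincreasing function of the depth, equal to $1$ for $|\xi|\le n$;
\item $b+c\le1$, with equality where $c>0$, and $b'c=0$;
\item $W(s)(sc+b)a_0W(s)^*\approx(sc+b')a_0$ for all $s$ and all words $a$.
\end{enumerate}
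\end{lem}

\begin{proof}
For $|\xi|\ge1$, consider the labelled rooted tree $\bigcup_{j=0}^{7n}T^{-j}\xi$. There are finitely many such trees up to isomorphism, and finitely many points of each depth. We can thus choose $l>n$ so that every isomorphism type which occurs at depth $l$ occurs at arbitrarily large depths. The forest
$$H=\{\xi\in[x_0]:l\le|\xi|\le l+7n\}$$
then has $2n+1$ labelled copies $H_0,\dots,H_{2n}$ in $[x_0]$, made of trees of the above form, and disjoint from each other and from $H$. (They are all empty if $[x_0]$ is finite.) Choose $R\ge l+9n$ so that they lie at depth at most $R-2n$.

Put $t=(|\xi|-l)/n$. Define three functions of $t$, affine on the omitted intervals:
$$\begin{array}{ll}
c=1\hbox{ for }t\le3,&c=0\hbox{ for }t\ge4;\\
\mu=1\hbox{ on }[4,5],&\mu=0\hbox{ outside }(3,6);\\
\lambda=1\hbox{ on }[2,3],&\lambda=0\hbox{ outside }(1,4).
\end{array}$$
Transport $\lambda$ and $\mu$ from $H$ to its copies. Let $b$ be $\mu$ on $H$, $\frac in\lambda$ on $H_i$ and $\mu+\frac in\lambda$ on $H_{n+i}$ for $1\le i\le n$, and $0$ elsewhere. Let $b'$ be $0$ on $H$, $\mu$ on $H_0$, and $b$ elsewhere. Then (i) and (ii) hold.

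Let $\Delta(s)={\rm diag}(s,\frac1n,\frac2n,\dots,1)$, with coordinates numbered from $0$ to $n$. There is a continuous path of unitary matrices $S(s)$ such that
$$\|S(s)\Delta(s)S(s)^*-\Delta(0)\|\le2/n.$$
Indeed, let $R_i(s)$ be the rotation of the coordinates $0,i$ whose angle goes from $0$ to $\pi/2$ as $s$ goes through $[\frac{i-1}n,\frac in]$. On this interval put $S(s)=R_1(\frac1n)\cdots R_{i-1}(\frac{i-1}n)R_i(s)$. The matrix $\Delta(s)$ is within $1/n$ of $\Delta(\frac in)$, which commutes with $R_i(s)$. The remaining factors put its entries in increasing order, and the result is within $1/n$ of $\Delta(0)$.

We now conjugate the weight $sc+b$ by three successive unitaries. The first is $S(s)^*$, acting on the copies $H_0,H_1,\dots,H_n$. The second rotates each point of $H$ into its copy in $H_0$, by an angle equal to $0$ for $t\le2$, to $\pi/2$ for $t\ge3$, and affine in between. The third is $S(s)$, acting on the copies $H_0,H_{n+1},\dots,H_{2n}$. Up to $2/n$ at each step, the weight changes only on $H$ and $H_0$, where it becomes successively
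$$(sc+\mu,\ 0)\ \to\ (sc+\mu,\ s\lambda)\ \to\ (sc,\ \mu+s\lambda)\ \to\ (sc,\ \mu).$$
For the second step, note that $\mu=0$ for $t\le3$, that $c=\lambda=1$ on $[2,3]$ and that $c=\lambda$ for $t\ge3$. The last weight is $sc+b'$.

At each step, let $U$ be the unitary, and let $\omega$ and $\omega'$ be the old and the new weight. The matrix $a_0$ has the same rows on $H$ and on its copies for $1\le t\le6$. Around the other points where $\omega'\ne0$, the unitary $U$ is the identity on the ball of radius $\rho$. Therefore $\omega'[U,a_0]$ vanishes in the first and third steps, and has norm at most $\pi\rho/2n$ in the second. This gives $U\omega a_0U^*\approx\omega'Ua_0U^*\approx\omega'a_0$. We let $W(s)$ be the product of the three unitaries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
{\it The tubes.} Let $N=2n$ and $P=P_N$. For $x_0\in P$ of least period $m$, apply Lemma~\ref{side} and put $\Gamma=\{|\xi|\le R\}$ and $\Gamma'=\{|\xi|\le R-n\}$. Since $T$ is a local homeomorphism with compact open domain, $x_0$ has a neighborhood in which every clopen set $O$ has the following properties. The labels are constant on the sheets of $\Gamma\times O$, and every edge with one end in $\{|\xi|<R\}\times\{\tau\ge1\}$ is an arrow of the tube. Consequently,
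\begin{equation}\label{word}
(1_{\Gamma'}\otimes E_n)a=\sum_j1_{\Gamma'}a_j\otimes E_nv^j\quad\hbox{for all words }a.
\end{equation}

The restriction of $T$ to $P$ is a homeomorphism of finite order. So this neighborhood contains a $T^m$-invariant set $B\ni x_0$ which is clopen in $P$. Finitely many of the invariant sets $B\cup\dots\cup T^{m-1}B$ cover $P$, and we make them disjoint by removing from each the previous ones. The compact sets $\Gamma\times B$ are then disjoint. Thickening each $B$ to a clopen subset $O$ of $X$, we obtain finitely many disjoint tubes such that every point of $P$ lies in one of them, at depth $0$ and with $\tau=\infty$. Below, $\sum'$ denotes a sum over these tubes.

On each tube put $\chi(\xi,x)=\chi_1(|\xi|)\chi_2(\tau(x))$. Here $\chi_1$ decreases affinely from $1$ to $0$ on $[R-n,R]$, $\chi_2$ increases affinely from $0$ to $1$ on $[5n,6n]$, and both are constant on either side. Extended by $0$, the function $\chi$ is slow and locally constant, and it equals $1$ on $P$. Apply Lemmas~\ref{marker} and \ref{bump} with $d=0$ and $Q=\{\chi<1\}$. We get a locally constant slow function $y$ such that $\{y>0\}$ contains no path of length $4n$. Moreover, for $Y=\max(y,\chi)$, the set $\{Y<1\}$ is transient.

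\smallskip
{\it The partition of unity.} On each tube put $E=E_{6n}$ and apply Lemma~\ref{cut} twice, with $q=n$ and $w=1$. With $f_-$ and $L=6n$, it gives $p$, $k_i$ and $L'$. With $f_+$ and $L=L'+n$, it gives $p'$, $k_i'$, $z_i'$ and $L''$. Put
$$k=\sum k_i\approx pf_-(v)p,\qquad k'=\sum k_i',\qquad k''=(E-p')(E-pf_-(v)p)(E-p').$$
Since $(E-pf_-(v)p)p'=f_+(v)p'\approx k'$, we have $k+k'+k''\approx E$. Define
\begin{align*}
h_0&=1-Y,&h_1&={\textstyle\sum'}(c\otimes k+b\otimes E),\\
h_2&={\textstyle\sum'}c\otimes k',&h_3&=Y-{\textstyle\sum'}(b+c)\otimes E+{\textstyle\sum'}c\otimes k''.
\end{align*}
These are positive contractions, since $Y=1$ on $\Gamma'\times\{\tau\ge6n\}$. We have $h_0+h_1+h_2+h_3\approx1$. It remains to see that $h_0,h_1$ are elementary in orthogonal subalgebras, and that so are $h_2,h_3$.

\smallskip
{\it The elements $h_0$ and $h_1$.} By Lemma~\ref{trans}, $h_0$ is elementary in $\overline{h_0Ah_0}$. On a tube, (\ref{word}) gives
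$$(c\otimes k+b\otimes E)a\approx(ca_0\otimes k+ba_0\otimes E)+\sum_{j\ne0}\sum_iz_i^ja_j\otimes k_i.$$
Functional calculus defines a unitary $W(k)$ of $M_{\Gamma'}\otimes E{\cal T}E$. Conjugation by $W(k)$ fixes the last sum, which lives at depth at most $\rho$. By Lemma~\ref{side}~(iii), it sends the right-hand side approximately to
\begin{equation}\label{model}
\sum_ic^{1/2}\pi_{z_i}(a)c^{1/2}\otimes k_i+b'^{1/2}\pi_1(a)b'^{1/2}\otimes E.
\end{equation}
The matrices in (\ref{model}) define a c.p.c.\ map from $A$ to $\bigoplus_iM_{\{c>0\}}\oplus M_{\{b'>0\}}$. The map
$$((x_i),x')\mapsto W(k)^*\Big(\sum_ix_i\otimes k_i+x'\otimes E\Big)W(k)$$
has order zero, because the $k_i$ are orthogonal and $b'c=0$. Thus $h_1$ is elementary in $\sum'M_{\Gamma'}\otimes E{\cal T}E$, which is orthogonal to $h_0$.

\smallskip
{\it The elements $h_2$ and $h_3$.} By (\ref{word}), $(c\otimes k')a\approx\sum_ic^{1/2}\pi_{z_i'}(a)c^{1/2}\otimes k_i'$. So $h_2$ is elementary in $\sum'M_{\{c>0\}}\otimes p'{\cal T}p'$. This algebra is orthogonal to $h_3$, because $k''p'=0$ and $b+c=1$ on $\{c>0\}$.

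The element $h_3\approx1-h_0-h_1-h_2$ almost commutes with the generators, and it belongs to $C_c(G)$. The support of $k''$ is compact, and its arrows have both ends in $\{6n\le\tau<L''\}$. They are thus products of edges and inverse edges within $\{6n\le\tau<L'''\}$ for some $L'''\ge L''$. Hence $h_3$ is supported in $G_C$, where
$$C=\{Y>0\}\setminus\bigcup\nolimits'\{c>0\}\times\{\tau\ge L'''\}.$$
We check that this compact set is transient. A path in $C$ cannot remain in $\{\chi=0\}$ for $4n$ steps, since $y>0$ there. From a point where $\chi>0$, it descends to depth $0$ of its tube in at most $R$ steps. It then follows a $V$-orbit inside $\{\tau<L'''\}$. Within $2L'''m$ further steps it reaches the last $5n$ points of this $V$-orbit. There $\chi=0$, so the path stops. By Lemma~\ref{trans}, $h_3$ is elementary in $\overline{h_3Ah_3}$.
\end{proof}

\section{Spaces of finite dimension.}

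In this section $(X,T)$ is an SGDS with $\dim X=d<\infty$.

\subsection{Totally disconnected models.}

\begin{defn}
A {\it model} of $(X,T)$ is an SGDS $(Z,T)$, with $Z$ totally disconnected, together with a proper continuous surjection $\pi:Z\to X$ such that $\pi T=T\pi$, with equal domains. We require that $T$ map $\pi^{-1}U$ homeomorphically onto $\pi^{-1}TU$ whenever it is injective on the open set $U\subset\dom T$.
\end{defn}

For a model, the induced map $G(Z,T)\to G(X,T)$ is proper and is bijective on source fibres. It therefore gives an inclusion $A\subset C^*(Z,T)$. In $Z$ we use the same generators and the compact set $\pi^{-1}K$. Slow functions, transient sets and tubes pull back to $Z$.

\begin{lem}\label{models}
There are models $\pi_j:Z_j\to X$ and $G$-invariant sets $D_j\subset X$, $j\ge1$, such that $\pi_j$ is one-to-one over $X\setminus D_j$ and any $d+1$ of the $D_j$ have empty intersection.
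\end{lem}

\begin{proof}
We use three facts about separable metrizable spaces (\cite{eng}, Sections 1.2 and 1.5). A countable union of closed zero-dimensional sets is zero-dimensional. There is a countable base whose boundaries miss any given zero-dimensional set. A $\sigma$-compact space of dimension at most $k$ contains a $\sigma$-compact set of dimension at most $0$ whose complement has dimension at most $k-1$. (For the last one, pass $k$ times to the union of the boundaries of a suitable base; each step removes a zero-dimensional set.)

We construct $\sigma$-compact sets $D_j$ inductively, so that $D_I=\bigcap_{i\in I}D_i$ has dimension at most $d-|I|$ for $|I|\le d+1$, with $D_\emptyset=X$. For $I\subset\{1,\dots,j-1\}$ with $|I|\le d$, choose a $\sigma$-compact set $B_I\subset D_I$ of dimension at most $0$ with $\dim(D_I\setminus B_I)<d-|I|$. The saturation of $\bigcup B_I$ has dimension at most $0$. Choose a countable base of relatively compact open sets whose boundaries miss it, and let $D_j$ be the saturation of these boundaries. The required inequalities follow from $D_j\cap D_I\subset D_I\setminus B_I$.

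The invariant set $Y=X\setminus D_j$ is dense by Baire's theorem. Consider the injective restrictions of $T$ to members of the base, and their inverses. Choose a countable Boolean ring of sets $B$, clopen in $Y$ and relatively compact in $X$, which contains the traces of the base. We also require it to contain $S(B)$ whenever it contains $B$ and $S$ is one of these maps with $\overline B\subset\dom S$.

The functions $1_B$ generate a C$^*$-algebra $C_0(Z_j)\subset C_b(Y)$ which contains $C_0(X)$ nondegenerately. This defines $\pi_j$. It is one-to-one over $Y$, because $Y$ is dense in $Z_j$ and these functions are continuous on $Y$. Each $S$ lifts to a homeomorphism between the preimages of its domain and its range. By density of $Y$, these lifts are compatible, and they define $T$ on $\pi_j^{-1}(\dom T)$.
\end{proof}

\begin{lem}\label{slow}
Let $C\subset X$ and ${\cal L}\subset G$ be compact, and let $\delta>0$. The saturation of $C$ contains a compact set $C'$ with the following property. For every neighborhood $U$ of $C'$, there is a continuous $\gamma:X\to[0,1]$, equal to $0$ on $C$ and to $1$ outside a compact subset of $U$, such that $|\gamma\circ r-\gamma\circ s|\le\delta$ on ${\cal L}$.
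\end{lem}

\begin{proof}
Assume that ${\cal L}={\cal L}^{-1}$, write $B^\sharp=B\cup r({\cal L}B)$ and take $k\ge2/\delta$. Let $C'$ be obtained from $C$ by applying $\sharp$ $k$ times. By descending induction, choose relatively compact open sets $U_l$ with $\overline{U_k}\subset U$, $\overline{U_l}^{\,\sharp}\subset U_{l+1}$ and $C\subset U_0$. Let $u_l:X\to[0,1]$ be continuous, equal to $1$ on $U_l$ and to $0$ outside $U_{l+1}$. Then $u_l\circ s\le u_{l+2}\circ r$ on ${\cal L}$, so $\gamma=1-\frac1k\sum_{l<k}u_l$ will do.
\end{proof}

Put $A_j=C^*(Z_j,T)$ and $A_\infty=l^\infty(A)/c_0(A)$.

\begin{prop}\label{transfer}
Let $t\ge1$. There are order zero maps $\Theta_{ij}:A_j\to A_\infty$, for $1\le i\le t$ and $1\le j\le d+t$, such that
\begin{enumerate}
\item $\sum_j\Theta_{ij}(a)=a$ for every $i$ and every $a\in A$;
\item $\Theta_{ij}$ and $\Theta_{i'j}$ have orthogonal ranges for $i\ne i'$.
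\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda$ be the compact set of those $\gamma\in[0,1]^{d+t}$ which have at least $t$ coordinates equal to $1$. Starting from $\gamma^1=\gamma$, define
$$m^i_j=\max_{j'<j}\gamma^i_{j'},\qquad\tilde\kappa_{ij}=\gamma^i_j(1-2m^i_j)_+,\qquad\gamma^{i+1}_j=\gamma^i_j(2m^i_j-1)_+,$$
where $m^i_1=0$. At least $t-i+1$ coordinates of $\gamma^i$ equal $1$. For $i\le t$, we have $\tilde\kappa_{ij}>0$ at the first $j$ with $\gamma^i_j\ge1/2$. Thus $\kappa_{ij}=\tilde\kappa_{ij}/\sum_{j'}\tilde\kappa_{ij'}$ is continuous on $\Lambda$. It vanishes where $\gamma_j=0$, and $\kappa_{ij}\kappa_{i'j}=0$ for $i\ne i'$.

For each $j$, choose a sequence in $C_c(G(Z_j,T))$ with dense span in $A_j$, each term being supported over an open bisection of $G$. The oscillation of such a function on the fibres of $G(Z_j,T)\to G$ is upper semicontinuous and compactly supported, and it vanishes over $X\setminus D_j$. Let $C_{j,l}\subset D_j$ be the compact set of ranges of the arrows at which one of the first $l$ functions has oscillation at least $1/l$.

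Let $({\cal L}_l)$ be a compact exhaustion of $G$. Apply Lemma~\ref{slow} to $C_{j,l}$, ${\cal L}_l$ and $1/l$. For fixed $l$, any $d+1$ of the compact sets $C'_{j,l}\subset D_j$ have empty intersection, so they have neighborhoods with the same property. We obtain continuous maps $\gamma(l):X\to\Lambda$, whose $j$-th coordinate vanishes on $C_{j,l}$, and which are asymptotically invariant. The functions $\kappa_{ij}\circ\gamma(l)$ are then asymptotically central in $A_j$. Hence
$$\Theta_{ij}(a)=\big((\kappa_{ij}\circ\gamma(l))\,a\big)_l$$
defines order zero maps into $(A_j)_\infty$ which satisfy (i) and (ii). If $a$ is one of the first $l$ chosen functions, the $l$-th term has oscillation at most $1/l$ on every fibre. By a partition of unity on the bisection, it is within $2/l$ of $A$. So $\Theta_{ij}$ takes its values in $A_\infty$.
\end{proof}

\begin{cor}\label{add}
\begin{enumerate}
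\item $\dn A\le2d+1$.
\item Suppose that, for every choice of generators and of $\rho$, one can write $1=h_1+\dots+h_t$, where each $h_i$ is a multiplier of $A$ which is elementary in every $A_j$. Then $\dn A\le d+t-1$.
\end{enumerate}
\end{cor}

\begin{proof}
$(i)$ Take $t=1$ and compose $\Theta_{1j}$ with the two order zero maps which Theorem~\ref{zero} provides for $A_j$. This gives $2(d+1)$ order zero maps into $A_\infty$. Lift them to $l^\infty(A)$ and evaluate at a large index.

$(ii)$ Let $h_ia\approx\varphi_{ij}\psi_{ij}(a)$ in $A_j$. Then
$$\sum_{i,j}\Theta_{ij}\varphi_{ij}\psi_{ij}(a)-a\to0\quad\hbox{as }n\to\infty.$$
For each of the $d+t$ values of $j$, the maps $\Theta_{ij}\varphi_{ij}$ have orthogonal ranges and so form one order zero map. We lift as before.
\end{proof}

\subsection{A partition of unity with four terms.}

From now on, $N=2n(d+1)$.

\begin{lem}\label{far}
Let $g$ be a slow function equal to $1$ near $P_N$. There is a slow function $y$ such that $(1-g)y$ and $(1-g)(1-y)$ are elementary in every $A_j$.
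\end{lem}

\begin{proof}
The compact set $Q=K\cap\overline{\{g<1\}}$ misses $P_N$. For $j\le d+1$, apply Lemma~\ref{marker} to $\pi_j^{-1}Q$. This gives sets $S_j\subset Z_j$ and a common integer $L$. The set $U_j=\{x:\pi_j^{-1}(x)\subset S_j\}$ is open. Since paths lift, a path of length $N$ visits it at most once. Every path lies outside some $D_j$ with $j\le d+1$, so every path of length $L$ starting in $Q$ meets $U=\bigcup U_j$. These paths form a compact set, so they all meet $\{u=1\}$ for some $u\in C_c(U,[0,1])$. Now apply Lemma~\ref{bump} in $X$ and Lemma~\ref{trans} in the models.
\end{proof}

\begin{prop}\label{near}
There are a slow function $g$, equal to $1$ near $P_N$, and positive contractions $h_\pm\in A$ such that $h_++h_-=g$ and $h_\pm$ is elementary in $C^*(Z,T)$ for every model $Z$.
\end{prop}

\begin{proof}
{\it Definition of $g$ and $h_\pm$.} Let $\Sigma_k=\{x\in\dom T^{k+N!}:T^{k+N!}x=T^kx\}$. This set is closed in $\dom T^{k+N!}$. It is open in $\Sigma_{k+1}$, because $T$ is locally injective. So the depth is locally constant on $\Sigma=\Sigma_{2n}$. The set
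$$\Omega=\dom T^{2n+1+N!}\setminus(\Sigma_{2n+1}\setminus\Sigma)$$
is open, and $\Sigma$ is closed and invariant for the SGDS induced by $T$ on $\Omega$.

Let $\theta\in C_c(\dom T,[0,1])$ equal $1$ near $K$. The function
$$c(x)=(1-|x|/n)_+\,\min_{k\ge0}\theta(T^kx)$$
belongs to $C_c(\Sigma)$ and equals $1$ near $P_N$. Extend it to $c\in C_c(\Omega,[0,1])$, still equal to $1$ near $P_N$. Lemma~\ref{slow}, applied in $\Omega$, gives continuous functions $w_l:\Omega\to[0,1]$ equal to $1$ near $\Sigma$. They vanish eventually on each compact subset of $\Omega\setminus\Sigma$, and $w_l-w_l\circ T\to0$ uniformly on compact subsets of $\Omega\cap T^{-1}\Omega$. We put $w=w_l$ and $g=cw$, where $l$ will be large.

For large $l$ we have $|g-g\circ T|\le2/n$ on $K$. By compactness, it is enough to check this near each $x\in K$. If $x\in\Sigma$, it follows from $|c(x)-c(Tx)|\le1/n$. If $x\notin\Sigma$, then $g$ eventually vanishes near $x$. In that case either $g$ also eventually vanishes near $Tx$, or $Tx\in\Sigma$ has depth $2n$, so that $c(Tx)=0$.

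Let $\Sigma'$ be the union of the forward images of $\Sigma\cap\supp c$, including this set itself. It is compact, and $\supp g$ eventually lies in any given neighborhood of it. Put $M=n\cdot N!$. The compact set $\{(x,M,x):x\in\Sigma'\}$ lies in an open bisection consisting of arrows $(x,M,x')$ with $T^{2n+M}x=T^{2n}x'$. Let $u\in C_c(G,[0,1])$ be supported in this bisection and equal to $1$ near that compact set. Define
$$h_\pm=g^{1/2}\big(\tfrac12\pm\tfrac14(u+u^*)\big)g^{1/2}.$$
For a generator $a$, the function $ua-au$ vanishes on the arrows with both ends in $\Sigma'$. Hence $g^{1/2}(ua-au)g^{1/2}\to0$ as $l\to\infty$, and $h_\pm a\approx ah_\pm$ for large $l$. We fix a sign and write $h$ and $f$.

\smallskip
{\it The tubes.} Let $L'$ and $\delta$ satisfy Lemma~\ref{cut} for $L=2M$ and for all $q=M/m$ with $m$ dividing $N!$. Put $D=3(2n+M+ML')$ and $L_1=L'+D$. The set $P'$ of periodic points of $\Sigma'$ is compact and open in $\Sigma'$, and $T$ is injective on it. Choose an open neighborhood ${\cal N}$ of $P'$ whose closure is compact in $\Omega$ and misses $\Sigma'\setminus P'$, and such that $T$ is injective on this closure. For $x$ near $\Sigma'$, let $\varpi(x)$ be the first point of its forward orbit in ${\cal N}$. It is reached in at most $2n$ steps.

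Let $x_0\in P'$ have least period $m$. The set $\Gamma=[x_0]\cap\Sigma'$ is finite. If $O$ is a small open neighborhood of $x_0$ and $l$ is large, the tube $\Gamma\times O$ has the following properties.
\begin{itemize}
\item[(a)] The sheets of depth $0$ lie in ${\cal N}$, and the others miss ${\cal N}$. So $\varpi$ maps each fibre into itself.
\item[(b)] A point of $\supp g$ lies in a given fibre as soon as its image under $\varpi$ does.
\item[(c)] $|w\circ V-w|\le\delta$. Over any compact open subset of the preimage of $O$ in a model, $g\approx c\otimes w$ on the tube, $(1\otimes E_M)u=1\otimes E_Mv^{M/m}$ and likewise for $u^*$. For every word $a$,
$$(1\otimes E_n)g^{1/2}ag^{1/2}\approx\sum_jc^{1/2}a_jc^{1/2}\otimes E_nwv^j,$$
both sides belonging to $M_\Gamma\otimes{\cal T}$. Here $c$ and $w$ denote the restrictions to $\Gamma$ and $O$.
\end{itemize}
Property (a) is clear. For (b), let $O$ shrink to $x_0$ and $l$ tend to infinity. The points in question can accumulate only at points $\xi$ of $[x_0]\cap\Sigma'=\Gamma$, and near $\xi$ the inverse branch $\sigma_\xi$ is unique. For (c), the same argument shows that the arrows with range in the tube where $g^{1/2}ag^{1/2}\ne0$ accumulate only at arrows of $\supp a$ with both ends in $\Gamma$. Near such an arrow $\gamma=(\xi,k,\xi')$, they are arrows of $e_{\xi\xi'}\otimes v^{\nu(\gamma)}$. The formulas then follow from the continuity of $a$ and $c$, the choice of $u$ and the asymptotic invariance of $w_l$. This invariance also lets us assume that $w^{1/2}f(v)\approx f(v)w^{1/2}$.

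Choose a smaller open neighborhood $O'$ of $x_0$ such that $V^i$ is defined on $\overline{O'}$ for $|i|\le L_1$. Finitely many of the small tubes, say $\Gamma_\alpha\times O'_\alpha$ for $\alpha=1,2,\dots$, cover $\Sigma'$.

We now pull everything back to a model $Z$. Choose a compact open set $O''_\alpha$ containing the preimage of $\overline{O'_\alpha}$, on which $V^i$ is defined for $|i|\le L_1$. Put $\hat O_\alpha=\bigcup_{|i|\le L_1}V^iO''_\alpha$. Let $B_\alpha$ be the compact open set of those $x\in\hat O_\alpha$ whose fibre misses $\Gamma_\beta\times\hat O_\beta$ for all $\beta<\alpha$. The tubes $\Gamma_\alpha\times B_\alpha$ are disjoint. Let $\tau_\alpha$ be the function $\tau$ of $B_\alpha$. Let $p_\alpha$ and $k_{\alpha,i}$ be given by Lemma~\ref{cut}, and put $p=\sum1\otimes p_\alpha$. By (c),
\begin{align*}
ph&\approx\sum_\alpha c\otimes p_\alpha f(v)w\approx\sum_{\alpha,i}c\otimes k_{\alpha,i},\\
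pha&\approx\sum_{\alpha,j}c^{1/2}a_jc^{1/2}\otimes p_\alpha f(v)wv^j\approx\sum_{\alpha,i}c^{1/2}\pi_{z_i}(a)c^{1/2}\otimes k_{\alpha,i}.
\end{align*}
Thus $ph\approx hp$, and $php$ is elementary in $pC^*(Z,T)p$. The remainder $h'=(1-p)h(1-p)\approx h-php$ almost commutes with the generators. It suffices to show that Lemma~\ref{trans} applies to $h'$.

\smallskip
{\it The remainder.} Let $x$ be the range of an arrow of $\supp h'$. It lies in none of the sets $\Gamma_\alpha\times\{\tau_\alpha\ge L'\}$, on which $p=1$. Either $x\in\supp g$, or $x$ is joined to $\supp g$ by an arrow of some $1\otimes p_\alpha$. By (b) in the first case and (a) in the second, $\varpi(x)$ lies in none of these sets either. Moreover, the image of $\varpi(x)$ in $X$ approaches $P'$ uniformly as $l\to\infty$; in the second case this uses the injectivity of $T$ on $\overline{\cal N}$. We take $l$ so large that the points $T^i\varpi(x)$, $0\le i\le D+1$, lie in ${\cal N}$ and in the union of the small tubes.

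Let $C$ be the compact set of all $T^ix$, with $x$ as above and $0\le i\le D$. Enlarge $K$ so that it contains $C$; this is allowed in Lemma~\ref{trans}. By the choice of $D$, the support of $h'$ lies in $G_C$. After $2n$ steps, a path in $C$ remains in $C\cap{\cal N}$. Since $T$ is injective on ${\cal N}$, this set misses every $\Gamma_\alpha\times\{\tau_\alpha\ge L_1\}$.

Consider a path in $C\cap{\cal N}$ which misses $\Gamma_\beta\times\hat O_\beta$ for all $\beta<\alpha$. Suppose that it meets $\Gamma_\alpha\times\hat O_\alpha$ more than $(2L_1+1)M$ steps away from both of its ends. By injectivity again, it runs through all the points of depth $0$ over some segment $\{V^ix:|i|\le L_1\}\subset\hat O_\alpha$. If a fibre over this segment met an earlier tube $\Gamma_\beta\times\hat O_\beta$, applying $\varpi$ would give a point of the path in that tube. So the segment lies in $B_\alpha$ and $\tau_\alpha(x)\ge L_1$, a contradiction.

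Hence, after removing $(2L_1+1)M+1$ points at each end, the path also misses $\Gamma_\alpha\times\hat O_\alpha$. These finitely many tubes cover $C\cap{\cal N}$. Therefore $C$ is transient.
\end{proof}

\begin{thm}\label{main}
Let $(X,T)$ be an SGDS with $\dim X=d<\infty$. Then
\begin{enumerate}
\item $\dn C^*(X,T)\le\min(2d+1,d+3)$;
\item if $T$ has no periodic point, $\dn C^*(X,T)\le d+1$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)$ The bound $2d+1$ is Corollary~\ref{add}~(i). By Lemma~\ref{far} and Proposition~\ref{near}, Corollary~\ref{add}~(ii) applies with $t=4$ to
$$1=h_++h_-+(1-g)y+(1-g)(1-y).$$
$(ii)$ Here $P_N$ is empty, so we can take $g=0$ and $t=2$.
\end{proof}

\section{Graph algebras and other examples.}

\begin{cor}
Let $E$ be a countable directed graph. Then $C^*(E)$ has nuclear dimension $1$ if $E$ has a cycle, and $0$ otherwise.
\end{cor}

\begin{proof}
The algebra $C^*(E)$ is $C^*(X,T)$, where $X$ is the boundary path space of $E$, which is totally disconnected, and $T$ is the shift \cite{bcw}. So Theorem~\ref{zero} applies. The algebra is AF if and only if $E$ has no cycle \cite{dt}.
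\end{proof}

\begin{cor}
Let $A$ be a $(0,1)$-matrix on a countable set, with no zero rows. The Exel-Laca algebras $O_A$ and $\tilde O_A$ have nuclear dimension at most one.
\end{cor}

\begin{proof}
By Section 4 of \cite{ren}, they are the algebras of the Markov shift on the compact totally disconnected space $X_A$, or on the complement of a point in $X_A$.
\end{proof}

\begin{ex}{\em Subshifts.}
The algebra ${\cal O}_X$ of a one-sided subshift is the algebra of a local homeomorphism of a compact totally disconnected cover of $X$ \cite{bc}. Its nuclear dimension is therefore at most one. In the presence of periodic points, the bound of \cite{wei} depends on the alphabet.
\end{ex}

\begin{ex}{\em Homeomorphisms.}
The crossed product of a totally disconnected space by any homeomorphism has nuclear dimension at most one. In particular, the C$^*$-algebra $C(\{0,1\}^{\bf Z})\rtimes{\bf Z}$ of the lamplighter group has nuclear dimension exactly one, since it has $C({\bf T})$ as a quotient.
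\end{ex}

\begin{ex}{\em The identity map.}
The algebra $C^*(X,{\rm id})=C_0(X\times{\bf T})$ has nuclear dimension $d+1$. Thus the largest nuclear dimension of a Cuntz-like algebra over a space of dimension $d$ is $1$ for $d=0$. It is $2$ or $3$ for $d=1$, and it lies between $d+1$ and $d+3$ for $d\ge2$.
\end{ex}

\end{document}
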